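\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{thmlemma}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathsf{o}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{\bf The Exact Efficiency of Doubly Distributed Inference with Many Correlated Response Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

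\begin{abstract}
This paper determines how much information about a common parameter can be recovered when correlated outcomes are divided into $J$ dependent response blocks and $K$ independent groups of $n$ subjects, with separate nuisance parameters in every block. Hector and Song (2020) proposed a closed-form estimator for this problem and studied it for $KJ=O(N^{1/2-\delta})$, where $N=nK$. We give an explicit minimax efficiency bound for every value of $J/n$, and a closed-form estimator that attains it with one round of communication. For moment conditions with $s$ derivatives, the only growth restriction is $KJ=o(n^{s-1})$, which is necessary up to a logarithmic factor. The efficiency of the optimally weighted generalized method of moments can be guaranteed if and only if $J=o(n)$. In that range the blocks may be strongly dependent; beyond it we assume weak dependence. If the blocks are also stationary with bounded spectral density, full efficiency is recovered even when $J$ is much larger than $n$.
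\end{abstract}

\section{INTRODUCTION}

A high-dimensional correlated outcome can be analyzed by dividing it into blocks, fitting the blocks in parallel, and combining the results. The best combination depends on the covariance between blocks, which must be learned from the same subjects. In this paper we find the exact asymptotic cost of learning it. We consider $N$ subjects in $K$ groups of sizes $n_1,\ldots,n_K$, a response divided into $J$ blocks, and a parameter $\theta\in\mathbb R^p$ common to all $JK$ blocks of data.

Hector and Song (2020), extending the single split of Hector and Song (2021), introduced the Doubly Distributed and Integrated Method of Moments (DDIMM) for this setting. Their Theorems 5--7 state that a closed-form combination of block estimators is as efficient as the optimal generalized method of moments (GMM) of Hansen (1982), a property they call Hansen optimality. Theorem 6 allows $K=O(N^{1/2-\delta})$ with $J$ fixed. Theorem 7 addresses $KJ=O(N^{1/2-\delta})$ under stationarity and further conditions, including normality and efficiency of the GMM estimator itself; see Remark~\ref{rem:HS}. For a single response block, Duan et al.\ (2022) and Gu and Chen (2023) treat heterogeneous nuisance parameters, the latter reaching $K=o(N^{2/3})$ by bias correction. Bonhomme et al.\ (2026) construct bias corrections of every order for moment models. These results do not address the weighting of a growing number of dependent blocks.

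That question has appeared in other forms. Standard theory for GMM with many moments requires at least that the square of their number be small relative to the sample size (Donald et al., 2003). Altonji and Segal (1996) traced a bias to the estimated weights and removed it by sample splitting, and Cheng et al.\ (2023) use cross-fitted sparse weights. For Gaussian data, estimating $d$ weights from $n$ observations multiplies the information by about $1-d/n$ (Reed et al., 1974). Shrinking towards equal weights recovers part of this loss (Frahm and Memmel, 2010; Bodnar et al., 2018), and Dicker (2013) proves an analogous rule asymptotically optimal among equivariant predictors. For $p=K=1$ and $J<n$, our bound coincides with the limiting variance of the shrinkage portfolio of Bodnar et al.\ (2018).

Our result is as follows. Let $\bj_k$ be the Godambe information per subject of optimal GMM in group $k$, and let $A_k$ be the asymptotic variance per subject of the plain average of the block estimators. The attainable information is $\cJ_\star=\sum_kn_k\bj_k^\star$, where
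\begin{equation}\label{star}
\bj_k^\star=(1-\gamma_k)\bj_k+\gamma_k^2\{A_k-(1-\gamma_k)\bj_k^{-1}\}^{-1},
\qquad \gamma_k=\min(1,pJ/n_k).
\end{equation}
No estimator improves on $\cJ_\star$ uniformly, even with access to all the data (Theorem~\ref{thm:lower}). A closed-form distributed estimator attains it for nonlinear estimating equations and non-Gaussian data, with $K$ fixed or diverging (Theorem~\ref{thm:main}). With equal group sizes, the threshold for Hansen optimality is therefore $KJ=o(N)$, given enough smoothness. Under stationarity this threshold disappears (Theorem~\ref{thm:stat}).

Section~\ref{sec:form} sets out the model and Section~\ref{sec:ex} gives examples. Section~\ref{sec:bounds} proves the lower bounds. Section~\ref{sec:est} presents the estimator and the main theorem, and Section~\ref{sec:disc} discusses limitations. Supporting lemmas are proved in the Appendix.

\section{FORMULATION}\label{sec:form}

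We write $\|\cdot\|$ for the Euclidean or operator norm, $\|Y\|_q=(E\|Y\|^q)^{1/q}$, $a^{\otimes2}=aa^T$, and $\preceq$ for the Loewner order. The first $p$ coordinates of a vector $v$ are denoted by $[v]_\theta$. Limits are taken as $N\to\infty$, with $p$ and an integer $s\ge2$ fixed. The split and the model may change with $N$. The positive constants $c,C,C_q$ and the sequence $\epsilon_N\to0$ below are common to all blocks and models. Conditions involving $q$ are imposed for every $q\ge2$.

\subsection{Data split and block estimating functions}

Let $Z_{i,jk}$ contain the response and covariates of subject $i$ of group $k$ in block $j$. Subjects are independent, and identically distributed within each group. Block $(j,k)$ has a parameter $\eta=(\theta,\zeta_{jk})$ of dimension at most $C$, with true value $\eta_{jk0}=(\theta_0,\zeta_{jk0})$. It also has a known kernel $\tau_{jk}(Z;\eta)$ of the same dimension, which stacks the estimating functions for $\theta$ and $\zeta_{jk}$. Put $\mu_{jk}(\eta)=E\tau_{jk}(Z_{i,jk};\eta)$.

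\begin{enumerate}[label=(A.\arabic*)]
\item We have $\mu_{jk}(\eta_{jk0})=0$, and $H_{jk}=-\{\nabla\mu_{jk}(\eta_{jk0})\}^{-1}$ satisfies $\|H_{jk}\|\le C$. On the ball of radius $c$ about $\eta_{jk0}$, the derivatives of $\mu_{jk}$ of orders $1,\ldots,s$ are continuous and bounded by $C$, and
\[
\|\tau_{jk}(Z_{i,jk};\eta)\|_q\le C_q,\qquad
\|\tau_{jk}(Z_{i,jk};\eta)-\tau_{jk}(Z_{i,jk};\eta')\|_q\le C_q\|\eta-\eta'\|.
\]
\item From $m\ge C$ subjects, each block can compute pilot estimators with
$\|\tilde\eta_{jk}-\eta_{jk0}\|_q+\|\tilde H_{jk}-H_{jk}\|_q\le C_qm^{-1/2}$.
\end{enumerate}

\subsection{Information available for integration}

Let $\phi_{i,jk}=[H_{jk}\tau_{jk}(Z_{i,jk};\eta_{jk0})]_\theta$ be the influence function of the block estimator of $\theta$. Stack these over $j$ to obtain $\phi_{i,k}\in\mathbb R^{pJ}$, and define
\[
\Sigma_k=\Var(\phi_{i,k}),\quad U=1_J\otimes I_p,\quad W=U/J,\quad
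\bj_k=U^T\Sigma_k^{-1}U,\quad A_k=W^T\Sigma_kW.
\]
After each block's equations are multiplied by $H_{jk}$, linearized optimal GMM is generalized least squares in which the $\zeta$-coordinates have unrestricted means. These coordinates profile out, so the Godambe information for $\theta$ is $\cJ=\sum_kn_k\bj_k$. An estimator $\tilde\theta$ is \emph{Hansen optimal} if $\cJ^{1/2}(\tilde\theta-\theta_0)\stackrel d\to\cN(0,I_p)$.

The Gauss--Markov inequality gives $A_k^{-1}\preceq\bj_k$. Diagonalizing these two matrices simultaneously shows that
\begin{equation}\label{star2}
\bj_k^\star=A_k^{-1}+(1-\gamma_k)(\bj_k-A_k^{-1})\{\bj_k-(1-\gamma_k)A_k^{-1}\}^{-1}(\bj_k-A_k^{-1}).
\end{equation}
From \eqref{star} and \eqref{star2}, $A_k^{-1}\preceq\bj_k^\star$ and $(1-\gamma_k)\bj_k\preceq\bj_k^\star\preceq\bj_k$. We also have $\bj_k^{-1/2}\bj_k^\star\bj_k^{-1/2}=\Phi(\gamma_k,A_k^{-1/2}\bj_k^{-1/2})$, where
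\[
\Phi(\gamma,\Gamma)=(1-\gamma)I+\gamma^2\Gamma^T\{I-(1-\gamma)\Gamma\Gamma^T\}^{-1}\Gamma,\qquad\Phi(0,\Gamma)=I.
\]
For $\|\Gamma\|\le1$ the second term has norm at most $\gamma$. Hence $\Phi$ is uniformly continuous on $[0,1]\times\{\|\Gamma\|\le1\}$.

The remaining conditions concern the dependence between blocks and the size of the split.
\begin{enumerate}[label=(A.\arabic*),start=3]
\item $\Sigma_k\succeq cI$, and $\|a^T\phi_{i,k}\|_q\le C_q\|a^T\phi_{i,k}\|_2$ for all $a$.
\item Each group either has $J\le\epsilon_Nn_k$, or satisfies both of the following.
\begin{enumerate}[label=(\roman*)]
\item $\|\sum_jf_j(Z_{i,jk})\|_q^2\le C_q\sum_j\|f_j(Z_{i,jk})\|_q^2$ for all real functions $f_j$ with mean zero.
\item If $pJ<n_k$, then $E|\phi_{i,k}^TG\phi_{i,k}-\tr(G\Sigma_k)|\le\epsilon_Nn_k\|G\|$ for all matrices $G$.
\end{enumerate}
\item $J\sum_kn_k^{1-s}\to0$.
\end{enumerate}
Condition (A.5) implies $n_{\min}=\min_kn_k\to\infty$. For equal group sizes $n$, it reads $KJ=o(n^{s-1})$. Already for $s=2$ this is $K^2J=o(N)$, which contains the range $KJ=O(N^{1/2-\delta})$.

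\begin{remark}\label{rem:HS}
Theorem 7 of Hector and Song (2020) assumes $KJ=O(N^{1/2-\delta_3})$ and $\delta_1+\delta_2/2+\delta_3>1$ with $\delta_2\le1$. Here $N^{-\delta_1}$ is the order of each of $KJ$ weight matrices that sum to the identity. If this order is uniform over blocks, as it is taken to be in the proof, then $\delta_1+\delta_3\le1/2$ and the conditions cannot hold together. We therefore treat diverging $J$ from the beginning.
\end{remark}

\section{EXAMPLES}\label{sec:ex}

Conditions (A.1) and (A.2) concern one low-dimensional block at a time. They are uniform moment versions of the usual conditions for likelihood, composite likelihood and generalized estimating equations. We illustrate (A.4).

\subsection{Strong and finite-range dependence}

If $J=o(n_{\min})$, then (A.4) holds automatically. Shared covariates and random effects are allowed, and $\|\Sigma_k\|$ may be of order $J$.

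For arbitrary $J$, suppose that collections of blocks more than a fixed distance apart are independent. Splitting the sum into residue classes and using the Marcinkiewicz--Zygmund inequality gives (A.4)(i). Only $O(J)$ fourth cumulants of $\phi_{i,k}$ are nonzero, so $\Var(\phi_{i,k}^TG\phi_{i,k})=O(J)\|G\|^2$. This gives (A.4)(ii).

\subsection{Gaussian location models}\label{sec:gauss}

Let $(Z_{i,jk})_{j\le J}\sim\cN(U\theta,\Sigma_k)$ and $\tau_{jk}(Z;\theta)=Z-\theta$, with the spectrum of $\Sigma_k$ in $[\kappa^{-1},\kappa]$. Conditions (A.1)--(A.3) and (A.4)(ii) are immediate. The maximal correlation between two disjoint sets of blocks equals their largest canonical correlation (Kolmogorov and Rozanov, 1960), so it is at most some $\rho(\kappa)<1$. For centred variables $\xi_j$ with this property, Utev and Peligrad (2003) prove
\[
E\Big|\sum_j\xi_j\Big|^q\le C(q,\rho)\Big\{\sum_jE|\xi_j|^q+\Big(\sum_jE\xi_j^2\Big)^{q/2}\Big\}.
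\]
Thus (A.4)(i) also holds, for every $J$.

\section{ASYMPTOTIC EFFICIENCY BOUNDS}\label{sec:bounds}

We first show that $\cJ_\star$ cannot be exceeded, even if the data are Gaussian and the values of $A_k$ and $\bj_k$ are essentially known.

\begin{theorem}[Efficiency bound]\label{thm:lower}
Suppose $J\ge2$ and (A.5) holds. Let $A_k^0$ and $\bj_k^0$ be any matrices with $cJI\preceq(A_k^0)^{-1}\preceq\bj_k^0\preceq CJI$, and let $\cJ_\star^0$ be computed from them by \eqref{star}. Let $\mathcal P(\kappa,\delta)$ consist of the models of Section~\ref{sec:gauss} with $A_k=A_k^0$ and $(1-\delta)\bj_k^0\preceq\bj_k\preceq(1+\delta)\bj_k^0$ for all $k$. For every $\delta>0$ there is $\kappa<\infty$ such that, for every unit vector $z$,
\[
\liminf_{N\to\infty}\ \inf_{\tilde\theta}\ \sup_{\mathcal P(\kappa,\delta)}
E\min\big[\{z^T(\cJ_\star^0)^{1/2}(\tilde\theta-\theta)\}^2,\ \kappa\big]\ge1-\delta .
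\]
The infimum is over all estimators based on the entire data.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:prior} constructs priors on the $\Sigma_k$, which we take to be independent. Under them, the marginal law of the data has Fisher information at most $(1+\delta/2)\cJ_\star^0$ for $\theta$. By the same lemma and (A.5), the prior probability of leaving $\mathcal P(\kappa,\delta)$ tends to zero if $\kappa$ is large.

Put $\theta=t(\cJ_\star^0)^{-1/2}z$, and give $t$ the density $L^{-1}\cos^2\{\pi t/(2L)\}$ on $[-L,L]$. The van Trees inequality (Gill and Levit, 1995) bounds the Bayes mean squared error below by the reciprocal of the sum of the Fisher informations of the model and the prior. For $t$, this bound is at least $(1+\delta/2+\pi^2/L^2)^{-1}$. Apply it to $z^T(\cJ_\star^0)^{1/2}\tilde\theta$ clipped to $[-L,L]$. Clipping does not increase the squared error and makes it at most $4L^2$, so the exceptional prior event contributes $o(1)$. Finally choose $L$ large and $\kappa\ge4L^2$.
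\end{proof}

Next, the exponent in (A.5) cannot be improved, however the product $KJ$ is divided between its factors. The proof uses two nearly indistinguishable priors, in the manner of Lepski et al.\ (1999).

\begin{proposition}\label{prop:growth}
Let $n_k=n\to\infty$ and $KJ/\{n^{s-1}\log^s(NJ)\}\to\infty$. There is a class of models satisfying (A.1)--(A.4), with $p=1$, $\Sigma_k=I$ and $\cJ_\star=NJ$, over which no estimator has error $O_p\{(NJ)^{-1/2}\}$ uniformly.
\end{proposition}

\begin{proof}
Put $h^{-2}=8n\log(NJ)$, $f(\zeta)=h^s\cos(\zeta/h)$ and $\tau(Z;\eta)=Z-(\theta+f(\zeta),\zeta)^T$. Let the vectors $\tau(Z_{i,jk};\eta_{jk0})$ be independent $\cN(0,I_2)$, with $\zeta_{jk0}\in\pi h\mathbb Z$. Then $H_{jk}=I$, $\Sigma_k=I$, and (A.1)--(A.4) hold.

Take either $\theta_0=-h^s$ and the lattice $2\pi h\mathbb Z$, or $\theta_0=h^s$ and the lattice $\pi h+2\pi h\mathbb Z$. Draw the $\zeta_{jk0}$ independently from the lattice, with probabilities proportional to $e^{-n\zeta^2/2}$. In both cases the first coordinates of the data are independent standard normal variables. The block means of the second coordinates are sufficient, and have density proportional to $e^{-nx^2/4}\sum_\zeta e^{-n(\zeta-x/2)^2}$. By Poisson summation, the sum is a constant times $1+O(e^{-1/(4nh^2)})=1+O\{(NJ)^{-2}\}$, uniformly in $x$. The two laws of the entire data are therefore at total variation distance $o(1)$, whereas $h^s(NJ)^{1/2}\to\infty$.
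\end{proof}

\section{DISTRIBUTED ESTIMATION AND INFERENCE}\label{sec:est}

Fix $\lambda\in(0,1/4)$. Divide group $k$ into three auxiliary folds of size $\lfloor\lambda n_k\rfloor$ and a main fold $\mathcal I_k$ of size $m_k$, using the same division in every block. Block $(j,k)$ computes its pilots from fold 1. It computes from fold 2 a bias correction $\wh b_{jk}\in\mathbb R^p$, defined in Section~\ref{sec:b}. It then sends $\wh b_{jk}$ to the main node, together with
\[
X_{i,jk}=[\tilde\eta_{jk}+\tilde H_{jk}\tau_{jk}(Z_{i,jk};\tilde\eta_{jk})]_\theta
\]
for the remaining subjects. As in DDIMM, each block sends a bounded number of values per subject, once. Let $X_{i,k}$ and $\wh b_k$ be the stacks over $j$, and let $\bar X_k$ be the mean of $X_{i,k}$ over fold 3.

The main node treats each group in one of two ways.
\begin{itemize}
\item In an \emph{unmerged} group, set $P_k=I$, $d=pJ$ and $\check\mu_k=UW^T\bar X_k$.
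\item In a \emph{merged} group, take a $pJ\times d$ matrix $P_k$ with orthonormal columns whose range contains that of $U$. Set $\check\mu_k=P_k^T\bar X_k$. In the group's terms below, replace $X_{i,k}$, $\wh b_k$, $U$ and $W$ by their products with $P_k^T$.
\end{itemize}
Except in Section~\ref{sec:stat}, we leave a group unmerged if $pJ<m_k$, and otherwise merge it with $P_k=J^{-1/2}U$.

Put $\gamma=d/m_k$ and $\beta=1-\gamma$. For $i\in\mathcal I_k$, define
\begin{gather*}
S_{i,k}=\frac1{m_k}\sum_{l\in\mathcal I_k\setminus\{i\}}(X_{l,k}-\check\mu_k)^{\otimes2}+\lambda I,\qquad
\wh V_{i,k}=(U^TS_{i,k}^{-1}U)^{-1},\\
L_{i,k}=\beta^2U^TS_{i,k}^{-1}+\gamma\{(1+\lambda)W^TS_{i,k}W-\wh V_{i,k}\}^{-1}\big(W^T-\beta\wh V_{i,k}U^TS_{i,k}^{-1}\big).
\end{gather*}
Since $\wh V_{i,k}\preceq W^TS_{i,k}W$, the inverses exist and $L_{i,k}U$ is symmetric and positive definite. The proposed estimator is
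\begin{equation}\label{est}
\wh\theta=\wh\cJ^{-1}\sum_k\sum_{i\in\mathcal I_k}L_{i,k}(X_{i,k}+\wh b_k),\qquad
\wh\cJ=\sum_k\sum_{i\in\mathcal I_k}L_{i,k}U.
\end{equation}
All the $S_{i,k}^{-1}$ in a group are rank-one updates of a single inverse.

The weight $L_{i,k}$ combines estimated GMM weights with equal weights. It does not depend on subject $i$, a device also used in regression adjustment (Chiang et al., 2023). As a result, weight estimation creates no bias that could accumulate over groups.

\subsection{Construction of $\wh b_{jk}$}\label{sec:b}

The correction rests on a known principle, developed for moment models by Bonhomme et al.\ (2026): approximate the target by a polynomial in population means, and estimate the factors from independent observations. The version below uses no derivatives of the kernel.

Drop the indices $j,k$ and put $h=n^{-1/2}$. Interpolate the function
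\[
t\mapsto t+h^{-1}\tilde H\tau(Z;\tilde\eta+ht)
\]
at the nonnegative integer vectors whose coordinates sum to at most $s-1$. This gives a unique polynomial $\sum_\alpha c_\alpha(Z)t^\alpha$ of total degree at most $s-1$. For an array $\nu=(\nu_\alpha)$ of vector coefficients, define
\[
t^{(0)}=0,\qquad t^{(l+1)}=\sum_\alpha\nu_\alpha(t^{(l)})^\alpha,\qquad b(\nu)=h\,[t^{(s-1)}-\nu_0]_\theta .
\]
The function $b$ is a polynomial in the entries of $\nu$, of degree bounded in terms of $s$. Split fold 2 into that many nearly equal parts. In each monomial, replace the $l$th factor by the mean of the corresponding entry of $c_\alpha(Z_i)$ over part $l$. The result is $\wh b_{jk}$. For $s=2$ it is zero.

In the proofs we reset a pilot pair to its true value whenever its error exceeds $c/2$. This preserves (A.2) and the independence of groups. For fixed $\lambda$, it changes \eqref{est} with probability $O(J\sum_kn_k^{-s})=o(1)$.

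\subsection{Asymptotic results for diverging $K$ and $J$}

The following lemma describes the contribution of one group. With $U=1_J\otimes I_p$, put
\[
\bj_k^P=U^TP_k(P_k^T\Sigma_kP_k)^{-1}P_k^TU\preceq\bj_k,\qquad F_k=(m_k\bj_k^P)^{1/2}.
\]

\begin{lemma}\label{lem:group}
Suppose (A.1)--(A.5) hold and $\lambda$ is fixed. Let each group be either unmerged with $pJ<m_k$, or merged with bounded $d$. Condition (A.4)(ii) is needed only for unmerged groups. There are nonrandom symmetric matrices $\sS_k,\sV_k$ such that the following hold uniformly in $k$ and the model.
\begin{enumerate}[label=(\roman*)]
\item $F_k^{-1}(\sum_iL_{i,k}U)F_k^{-1}-\sS_k\to0$ in $L^1$.
\item $F_k^{-1}\sum_iL_{i,k}(X_{i,k}+\wh b_k-U\theta_0)=T_k+R_k+R_k'$, where the three terms depend only on group $k$, $ER_k=0$, $\|R_k\|_2\to0$ and $\|R_k'\|_2^2=O(Jn_k^{1-s})$.
\item $E\{z^TT_k\,\varphi(z^TT_k)\}-z^T\sV_kz\,E\varphi'(z^TT_k)\to0$, uniformly over unit vectors $z$ and functions with $|\varphi'|,|\varphi''|\le1$.
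\item Both $\sS_k$ and $\sV_k$ are within $\delta(\lambda)$ of $\Phi\{d/m_k,A_k^{-1/2}(\bj_k^P)^{-1/2}\}$, where $\delta(\lambda)\to0$ as $\lambda\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}See Appendix~\ref{app:group}.\end{proof}

\begin{theorem}[Attainment of the bound]\label{thm:main}
Suppose (A.1)--(A.5) hold. There is a sequence $\lambda_N\to0$, depending only on the sizes of the split and on the constants and $\epsilon_N$ in these conditions, for which
\[
\cJ_\star^{1/2}(\wh\theta-\theta_0)\stackrel d\to\cN(0,I_p),\qquad
\cJ_\star^{-1/2}\wh\cJ\cJ_\star^{-1/2}\stackrel p\to I_p,
\]
uniformly over the models satisfying the conditions. In particular, $(\wh\theta-\theta_0)^T\wh\cJ(\wh\theta-\theta_0)\stackrel d\to\chi_p^2$. Each of $K$ and $J$ may be bounded or diverge.
\end{theorem}

\begin{proof}
Fix a small $\lambda$. We first show that, for large $N$ and every $k$, $\bj_k\preceq C'\bj_k^\star$ and
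\begin{equation}\label{sandwich}
(1-\delta')n_k\bj_k^\star\preceq F_k\sS_kF_k,\ F_k\sV_kF_k\preceq(1+\delta')n_k\bj_k^\star,
\end{equation}
where $\delta'=\delta'(\lambda)\to0$ as $\lambda\to0$. We use Lemma~\ref{lem:group}(iv) and $m_k/n_k\ge1-3\lambda$.

If $J\le\epsilon_Nn_k$, the group is unmerged and both $d/m_k$ and $\gamma_k$ tend to zero, so the claim follows. Otherwise (A.4)(i) bounds $\|\Sigma_k\|$, whence $\bj_k\preceq C'A_k^{-1}\preceq C'\bj_k^\star$. If such a group is unmerged, then $|d/m_k-\gamma_k|\le3\lambda$. If it is merged, then $\bj_k^P=A_k^{-1}$, $d/m_k\to0$ and $\gamma_k\ge1-3\lambda$, while \eqref{star} equals $A_k^{-1}$ at $\gamma_k=1$. In either case the uniform continuity of $\Phi$ gives \eqref{sandwich}.

Let $\Psi=\cJ_\star^{-1/2}\wh\cJ(\wh\theta-\theta_0)$. For a unit vector $z$, put $z_k=F_k\cJ_\star^{-1/2}z$. Then $\sum_k\|z_k\|^2\le C'$ and
\[
z^T\Psi=\sum_kz_k^TT_k+\sum_kz_k^TR_k+\sum_kz_k^TR_k'.
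\]
The second sum has independent centred terms and tends to zero in $L^2$. By the Cauchy--Schwarz inequality, the third has $L^2$ norm $O\{(J\sum_kn_k^{1-s})^{1/2}\}=o(1)$.

Call the first sum $T$, and let $\varphi$ have two bounded derivatives. Conditionally on the other groups, apply Lemma~\ref{lem:group}(iii) to the function $x\mapsto\varphi(\|z_k\|x+T-z_k^TT_k)/\|z_k\|$. Multiplying by $\|z_k\|^2$ and summing gives
\[
E\{T\varphi(T)\}=\sigma^2E\varphi'(T)+o(1),\qquad\sigma^2=\sum_kz_k^T\sV_kz_k\in[1-\delta',1+\delta'].
\]
Taking sines and cosines shows that the characteristic function $\psi$ of $T$ satisfies $\psi'(t)=-\sigma^2t\psi(t)+o(1)$ locally uniformly. Hence $\psi(t)=e^{-\sigma^2t^2/2}+o(1)$. Lemma~\ref{lem:group}(i) and \eqref{sandwich} also give $\|\cJ_\star^{-1/2}\wh\cJ\cJ_\star^{-1/2}-I\|\le\delta'+o_p(1)$.

These statements are uniform in $z$ and the model for each fixed $\lambda$. A diagonal choice of $\lambda_N\to0$ therefore gives $\Psi\stackrel d\to\cN(0,I_p)$ and the second limit in the theorem. Slutsky's theorem gives the first.
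\end{proof}

\begin{corollary}[Range of Hansen optimality]
Let $n_k=n$ and suppose (A.5) holds. If $J=o(n)$, then $\wh\theta$ is Hansen optimal under (A.1)--(A.3) alone. If $J/n\not\to0$, then for some $\kappa$ no estimator is Hansen optimal uniformly over the models of Section~\ref{sec:gauss}.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:main} and $(1-\gamma_1)\cJ\preceq\cJ_\star\preceq\cJ$. For the second, take $\bj_k^0=2(A_k^0)^{-1}=2JI$, for which \eqref{star} equals $\bj_k^0/(1+\gamma_k)$. Apply Theorem~\ref{thm:lower} with small $\delta$, along a subsequence on which $\gamma_1$ is bounded away from zero.
\end{proof}

\subsection{Asymptotic results under stationarity}\label{sec:stat}

Hector and Song (2020) assume stationary outcomes when $J$ diverges. We consider second-order stationarity of the influence functions.
\begin{enumerate}[label=(A.\arabic*),start=6]
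\item $E(\phi_{i,jk}\phi_{i,lk}^T)=(2\pi)^{-1}\int_{-\pi}^\pi e^{\mathrm i(j-l)t}f_k(t)\,dt$, where $\|f_k(t)\|\le C$.
\end{enumerate}
For one fixed, continuous and positive spectral density, the plain average is already asymptotically efficient as $J\to\infty$; see Grenander and Rosenblatt (1957) and Ginovyan (2026). Here $f_k$ need not be smooth and may change with $k$ and $N$. Correlations may thus persist at lags comparable to $J$, and the weights still have to be learned.

Given an integer $r$, divide $\{1,\ldots,J\}$ into consecutive runs of length $\lceil J/r\rceil$, the last possibly shorter. Merge every group, taking the columns of $P_k$ to be the normalized indicators of the runs, tensored with $I_p$.

\begin{theorem}[Hansen optimality under stationarity]\label{thm:stat}
Suppose (A.1)--(A.6) hold, with (A.4)(ii) omitted. There are sequences $r_N\to\infty$ and $\lambda_N\to0$ for which the conclusions of Theorem~\ref{thm:main} hold with $\cJ$ in place of $\cJ_\star$.
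\end{theorem}

\begin{proof}
For fixed $r$ we have $d\le pr$, so $d/m_k\to0$. By Lemma~\ref{lem:group}, $\sS_k$ and $\sV_k$ are within $\delta(\lambda)+o(1)$ of $I$. Lemma~\ref{lem:toep} shows that $(1-C'/\log r)\bj_k\preceq\bj_k^P\preceq\bj_k$, uniformly in $J$. Hence \eqref{sandwich} holds with $\bj_k$ in place of $\bj_k^\star$, and with $\delta'\to0$ as $\lambda\to0$ and $r\to\infty$. The rest of the proof of Theorem~\ref{thm:main} applies, with a diagonal choice of $(r_N,\lambda_N)$.
\end{proof}

\section{DISCUSSION}\label{sec:disc}

Two separate effects limit a double split of the data. Bias from the nuisance parameters restricts the product $KJ$, at a level set by smoothness. Learning the dependence between blocks reduces the information from $\cJ$ to $\cJ_\star$. In particular, when $pJ\ge n_k$, no method is uniformly better within group $k$ than the plain average, unless it uses structure such as stationarity.

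The results have several limits. They concern the estimator \eqref{est} rather than DDIMM itself. Our moment conditions are stronger than those of Hector and Song (2020), and we treat covariates as random. The tuning sequences are shown to exist, but we give no finite-sample rule for them. Theorem~\ref{thm:lower} lets the groups have different covariance matrices, and is sharp as the bound $\kappa$ on their spectra increases; we do not determine the exact constant for a fixed $\kappa$. A logarithmic factor separates (A.5) from Proposition~\ref{prop:growth}.

\appendix
\section{Additional proofs}

\subsection{Proof of Theorem~\ref{thm:lower}}

The triangular form of the following prior is suggested by the use of the triangular group in James and Stein (1961).

\begin{thmlemma}\label{lem:prior}
In the setting of Theorem~\ref{thm:lower}, there are $\kappa<\infty$ and priors on the $\Sigma_k$ with the following properties for large $N$. With probability at least $1-\kappa e^{-\sqrt{n_k}/\kappa}$, the spectrum of $\Sigma_k$ lies in $[\kappa^{-1},\kappa]$, $A_k=A_k^0$ and $\|\bj_k-\bj_k^0\|\le Jn_k^{-1/4}$. The marginal law of group $k$ has Fisher information for $\theta$ at most $1+\delta/2$ times the $k$th term of $\cJ_\star^0$.
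\end{thmlemma}

\begin{proof}
Drop $k$. An orthogonal transformation turns an observation into $Y=J^{-1/2}\sum_jZ_j$, with mean $\vartheta=J^{1/2}\theta$, and $pJ-p$ contrasts with mean zero. Put $\iota_0=(JA^0)^{-1}$ and $\iota_1=\bj^0/J$. We always take $Y\sim\cN(\vartheta,\iota_0^{-1})$, so that $A=A^0$. Contrasts not specified below are independent standard normal variables. Fix a small $\epsilon>0$ and an integer $B\ge\epsilon^{-2}$.

If $\gamma_k<\epsilon$, let the first $p$ contrasts be $(\iota_1-\iota_0)^{1/2}(Y-\vartheta)$ plus standard normal noise. This fixed model has information $n\bj^0$, which exceeds the $k$th term of $\cJ_\star^0$ by a factor of at most $(1-\epsilon)^{-1}$. From now on suppose $\gamma_k\ge\epsilon$.

\emph{Step 1: allocation of information.} Put $d_0=\lfloor\min\{pJ-p,(1-\epsilon)n\}/B\rfloor$ and $t_b=bd_0/n$. For large $n$, we have $\epsilon/2\le t_B\le1-\epsilon$ and $|t_B-\gamma_k|\le2\epsilon$. In coordinates that diagonalize $\iota_0$ and $\iota_1$ by congruence, define for each diagonal entry
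\[
\omega=\frac{\iota_1-\iota_0}{\iota_1/(1-t_B)-\iota_0}\in[0,1-t_B),\qquad
\iota(t)=\iota_0\frac{(1-\omega)(1-t)}{1-t-\omega}.
\]
This path is nondecreasing from $\iota(0)=\iota_0$ to $\iota(t_B)=\iota_1$, and satisfies $\iota(t)-\iota_0=\omega\{\iota(t)/(1-t)-\iota_0\}$. Return to the original coordinates. Let $\Delta_b\succeq0$ and $\Delta_b'\succ0$ be the increments of $\iota(t)$ and of $\iota(t)/(1-t)$ over $[t_{b-1},t_b]$. Then
\begin{gather}
\Delta_b+\frac{d_0}{n}\,\frac{\iota(t_{b-1})}{1-t_{b-1}}=(1-t_b)\Delta_b',\label{inc}\\
\sum_b\Delta_b(\Delta_b')^{-1}\Delta_b=(\iota_1-\iota_0)\Big(\frac{\iota_1}{1-t_B}-\iota_0\Big)^{-1}(\iota_1-\iota_0).\label{tele}
\end{gather}

\emph{Step 2: the prior.} Generate $B$ batches of $d_0$ contrasts by
\[
V^{(b)}=\sigma_bG_bV^{(<b)}+\alpha_b(Y-\vartheta)+e^{(b)},\qquad e^{(b)}\sim\cN(0,I_{d_0}),
\]
where $V^{(<b)}$ stacks the earlier batches. The coefficient matrices are shared by all subjects and are drawn independently. The entries of $G_b$ are independent $\cN(0,1/n)$, and the rows of $\alpha_b$ are independent $\cN(0,\Delta_b/d_0)$. The constants $\sigma_b$ will be chosen successively.

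Given the coefficients, this is a Gaussian location model. The $Y$-block of the precision matrix of $(Y,V^{(\le b)})$ is $\iota_0+\sum_{a\le b}\alpha_a^T\alpha_a$, and for $b=B$ it equals $\bj/J$. By Gaussian concentration, outside an event of probability $O(e^{-c'\sqrt n})$ we have $\|G_b\|\le3$ and $\|\alpha_b^T\alpha_b-\Delta_b\|\le n^{-1/4}/B$ for all $b$. The system is block triangular with identity diagonal blocks. Hence the covariance of $(Y,V^{(\le b)})$ and its inverse are then bounded by constants that do not depend on $n$ or on $\sigma_{b+1},\ldots,\sigma_B$. This proves the first assertion.

\emph{Step 3: information in one batch.} Let $R$ and $V$ be the matrices whose $n$ rows are the values of $Y-\vartheta$ and $V^{(<b)}$. Integrate out $G_b$ and $\alpha_b$. Given the earlier data, the $d_0$ columns of batch $b$ are independent $\cN(0,\Omega)$, with
\[
\Omega=M^{-1}+R\Delta_bR^T/d_0,\qquad M=(I_n+\sigma_b^2VV^T/n)^{-1}.
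\]
The derivative of $\Omega$ with respect to $\vartheta$ in a unit direction $z$ is $-(1_nf^T+f1_n^T)$, where $f=R\Delta_bz/d_0$. Each column therefore has conditional information
\[
(1_n^T\Omega^{-1}1_n)(f^T\Omega^{-1}f)+(1_n^T\Omega^{-1}f)^2.
\]
The law of $(R,V)$ is invariant under left multiplication by orthogonal matrices, so in expectation $1_n1_n^T$ may be replaced by $I_n$. Also $\Omega^{-1}\preceq M\preceq I$ and $R^T\Omega^{-1}R=\{(R^TMR)^{-1}+\Delta_b/d_0\}^{-1}$. The information in the batch is thus at most
\begin{equation}\label{batch}
E\big[(\tr M+1)\,z^T\Delta_b\{\Delta_b+d_0(R^TMR)^{-1}\}^{-1}\Delta_bz\big].
\end{equation}
The integrand is at most $(n+1)\|\Delta_b\|$.

Let $\Pi$ be the projection onto the orthogonal complement of the columns of $V$. For $b=1$, $M=\Pi=I_n$. For $b>1$, $V$ has at most $(1-\epsilon)n$ columns. With probability tending to one its least singular value is therefore at least $c''\sqrt n$, where $c''$ does not depend on $\sigma_b$. Then $\|M-\Pi\|\le(c''\sigma_b)^{-2}$.

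We have $\tr\Pi=n(1-t_{b-1})$. Given the coefficients, $R^T\Pi R$ is Wishart with that many degrees of freedom and scale $\Var(Y\mid V^{(<b)})=\iota(t_{b-1})^{-1}+o_p(1)$. Moreover $\|R\|^2=O_p(n)$. By \eqref{inc} and bounded convergence, we can choose $\sigma_b$ so that, for large $n$ and uniformly in the group and $z$, \eqref{batch} is at most
\[
n\,\frac{1-t_{b-1}}{1-t_b}\,z^T\Delta_b(\Delta_b')^{-1}\Delta_bz+\frac{n\epsilon}B .
\]

\emph{Step 4: summation.} The ratio in the last display is at most $1+(B\epsilon)^{-1}\le1+\epsilon$. Add the information in all batches to the information $n\iota_0$ in $Y$, and use \eqref{tele}. The information per subject for $\vartheta$ is at most $J^{-1}$ times the right side of \eqref{star2}, evaluated at $(t_B,A^0,\bj^0)$, plus $O(\epsilon)I$. Since $|t_B-\gamma_k|\le2\epsilon$ and $\Phi$ is uniformly continuous, the second assertion follows for small $\epsilon$.
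\end{proof}

\subsection{Proof of Lemma~\ref{lem:group}}\label{app:group}

Fix a group and drop $k$. Write $Y=\OO(a)$ if $\|Y\|_q/a$ is bounded for every $q$, and $Y=\oo(a)$ if $\|Y\|_q/a\to0$ for every $q$. These statements are uniform over groups, blocks, subjects and models, with $\lambda$ fixed. They can be multiplied, averaged and conditioned. An $\OO(1)$ variable that tends to zero uniformly in probability is $\oo(1)$. Let $\cF$ be the $\sigma$-field of fold 1, and $\cG$ that of folds 1 and 3.

\begin{thmlemma}\label{lem:block}
Before merging, let $\rho_i=X_i-E(X_i\mid\cF)-\phi_i$. In each block $j$,
\[
\wh b_j=\OO(n^{-1}),\qquad E(X_{i,j}+\wh b_j\mid\cF)-\theta_0=\OO(n^{-s/2}),\qquad\rho_{i,j}=\OO(n^{-1/2}).
\]
Moreover, $\sup_{\|a\|=1}E(|a^T\rho_i|^q\mid\cF)=\oo(1)$ and $n\Var(\wh b\mid\cF)=\oo(1)$.
\end{thmlemma}

\begin{proof}
Put $f(t)=t+h^{-1}\tilde H\mu(\tilde\eta+ht)$ and $\nu_\alpha=E\{c_\alpha(Z)\mid\cF\}$. Then $\bar f(t)=\sum_\alpha\nu_\alpha t^\alpha$ interpolates $f$. The point $t_*=(\eta_0-\tilde\eta)/h=\OO(1)$ is a fixed point of $f$.

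By (A.1) and (A.2), $f(0)=\OO(1)$, and $\nabla f=\OO(h)$ on the convex hull of the nodes. Hence $\nu_0=\OO(1)$ and $\nu_\alpha=\OO(h)$ for $\alpha\ne0$. The derivatives of $f$ of order $s$ are $O(h^{s-1})$, and interpolation reproduces its Taylor polynomial of degree $s-1$. Therefore $\bar f(t_*)-t_*=\OO(h^{s-1})$.

The iterates $t^{(l)}$ are $\OO(1)$, and $\bar f$ has Lipschitz constant $\OO(h)$ on a ball containing them and $t_*$. Thus
\[
\|t^{(l+1)}-t_*\|\le\OO(h)\|t^{(l)}-t_*\|+\OO(h^{s-1}),
\]
and $t^{(s-1)}-t_*=\OO(h^{s-1})$. The parts of fold 2 are independent, so $E(\wh b_j\mid\cF)=b(\nu)$. It follows that
\[
E(X_{i,j}+\wh b_j\mid\cF)=[\tilde\eta+ht^{(s-1)}]_\theta=\theta_0+\OO(h^s).
\]

Next, $c_0(Z)=\OO(h^{-1})$, and the Lipschitz condition gives $c_\alpha(Z)=\OO(1)$ for $\alpha\ne0$. Their means over a part of fold 2 are therefore $\OO(1)$ and $\OO(h)$ respectively. Every monomial of $t^{(s-1)}-\nu_0$ contains a factor with $\alpha\ne0$, so $\wh b_j=\OO(h^2)$. The bound on $\rho_{i,j}$ follows directly from (A.1) and (A.2).

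Let $r_j=\OO(n^{-1/2})$ be the conditional $L^q$ norm of $\rho_{i,j}$, and let $\|a\|=1$. If $J\le\epsilon_Nn$, the conditional $L^q$ norm of $a^T\rho_i$ is at most $(\sum_jr_j^2)^{1/2}=\OO(\epsilon_N^{1/2})$. Otherwise (A.4)(i) bounds it by $C'\max_jr_j$, which is $\OO(n^{-1/4})$ because $J\le n^{s-1}$.

The same argument with $q=2$ applies to $n^{1/2}\{\wh b_j-E(\wh b_j\mid\cF)\}$, since for $q=2$ condition (A.4)(i) extends to functions of the block data of several subjects. To see this, reveal the subjects one at a time, apply the condition to each martingale difference given the past, and add the variances.
\end{proof}

We now work in the $d$ coordinates obtained after any merging, so that $d<m$, $\Sigma$ stands for $P^T\Sigma_kP$, and $\phi_i,\rho_i$ are multiplied by $P^T$. For $i$ in the main fold, define
\begin{gather*}
x_i=\Sigma^{-1/2}\{X_i-E(X_i\mid\cF)\},\qquad y_i=\Sigma^{-1/2}(X_i-\check\mu)=x_i+e,\\
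D=\lambda\Sigma^{-1},\qquad Q=\Big(m^{-1}\sum_ly_ly_l^T+D\Big)^{-1}.
\end{gather*}
Given $\cG$, the vector $e$ is fixed and the $x_i$ are centred, independent and identically distributed. Let $Q_i$ and $Q_{il}$ denote $Q$ with subject $i$, or subjects $i$ and $l$, deleted. Then $Q\preceq Q_i\preceq Q_{il}\preceq D^{-1}$ and $Q_i=\Sigma^{1/2}S_i^{-1}\Sigma^{1/2}$.

\begin{thmlemma}\label{lem:white}
For every $q$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\sup_{\|a\|=1}E(|a^Tx_i|^q\mid\cG)=\OO(1)$, $E(x_ix_i^T\mid\cG)=I+\oo(1)$ and $e=\oo(1)$.
\item $\sup_{\|G\|\le1}E(|x_i^TGx_i-\tr G|^q\mid\cG)=\oo(m^q)$.
\item $\tr D^{-1}=O(m)$ and $Q_{il}=\OO(1)$.
\end{enumerate}
\end{thmlemma}

\begin{proof}
We have $\tr\Sigma_k=O(J)$, and $\|\Sigma_k\|=O(1)$ under (A.4)(i). In all cases, therefore, $\|\Sigma\|=o(n)$ and $\tr\Sigma=O(m)$. The latter gives the first part of (c).

The first two parts of (a) follow from (A.3) and Lemma~\ref{lem:block}. Put $\bar\mu=E(X_i\mid\cF)$. In any fixed unit direction, $\bar X-\bar\mu$ is $\OO\{(\|\Sigma\|/n)^{1/2}\}=\oo(1)$. In a merged group $d$ is bounded, so $\Sigma^{1/2}e=\oo(1)$. In an unmerged group $UW^T$ is an orthogonal projection of rank $p$, and
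\[
\Sigma^{1/2}e=(I-UW^T)(\bar\mu-U\theta_0)-UW^T(\bar X-\bar\mu)=\OO(J^{1/2}/n)+\oo(1)=\oo(1).
\]
This proves (a).

Since $\|x_i\|^2=\OO(d)$, (b) is immediate if the group is merged or $J\le\epsilon_Nn$. Otherwise $\rho_i=\OO(1)$ and $\phi_i=\OO(m^{1/2})$, so (A.4)(ii) gives (b) for $q=1$. Larger $q$ follow from $(E|Y|^q)^2\le E|Y|\,E|Y|^{2q-1}$.

If $\|\Sigma\|$ is bounded, so is $Q_{il}$. It remains to treat $J\le\epsilon_Nn$. Oliveira (2016) shows that, if $\|a^T\phi\|_4\le C_4\|a^T\phi\|_2$ for all $a$, the second moment matrix of $m$ independent copies of $\phi\in\mathbb R^d$ dominates $[1-C'\{(d+t)/m\}^{1/2}]\Sigma$ with probability at least $1-2e^{-t}$, where $C'$ depends only on $C_4$. Thus, with probability $1-O(e^{-c'm})$,
\[
\Sigma/3\preceq m^{-1}\sum_{a\ne i,l}\phi_a\phi_a^T\preceq2(1+\varrho/\lambda)\,\Sigma^{1/2}Q_{il}^{-1}\Sigma^{1/2},
\]
where $\varrho=m^{-1}\sum_a\|\rho_a+\Sigma^{1/2}e\|^2=\OO(1)$. On the exceptional event, $\|Q_{il}\|\le\|\Sigma\|/\lambda=O(m)$. This proves (c).
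\end{proof}

We record three facts for repeated use. First, $x_i,y_i=\OO(m^{1/2})$, whereas $a^Tx_i,a^Ty_i=\OO(1)$ for any $a=\OO(1)$ that does not depend on subject $i$. Second, with $g_l=(1+y_l^TQ_ly_l/m)^{-1}$,
\begin{equation}\label{SM}
Q=Q_l-m^{-1}g_lQ_ly_ly_l^TQ_l,\qquad Qy_l=g_lQ_ly_l.
\end{equation}
The same identities hold with subject $i$ deleted throughout, and we then write $g_{l|i}$ for $g_l$. Third, since $Q_i(m^{-1}\sum_{l\ne i}y_ly_l^T)Q_i\preceq Q_i$, any real numbers $t_l$ satisfy
\begin{equation}\label{contr}
\Big\|Q_i\,m^{-1}\sum_{l\ne i}t_ly_l\Big\|^2\le\|Q_i\|\,m^{-1}\sum_{l\ne i}t_l^2 .
\end{equation}

Let $g\in(0,1)$ be the unique solution of
\begin{equation}\label{fix}
g+m^{-1}\tr\{g(gI+D)^{-1}\}=1,
\end{equation}
and put $\bar Q=(gI+D)^{-1}$ and $\chi=1-m^{-1}\tr(g^2\bar Q^2)$. Then $\chi\ge g\ge(1+m^{-1}\tr D^{-1})^{-1}$, which is bounded away from zero. The next lemma is a standard resolvent calculation; compare Bai and Zhou (2008).

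\begin{thmlemma}\label{lem:det}
We have $g_l=g+\oo(1)$. Uniformly over nonrandom unit vectors $a,a'$,
\[
a^TQa'=a^T\bar Qa'+\oo(1),\qquad a^TQ^2a'=\chi^{-1}a^T\bar Q^2a'+\oo(1).
\]
The same holds with $Q_l$ in place of $Q$.
\end{thmlemma}

\begin{proof}
By \eqref{SM}, deleting a subject changes $a^TQa'$ and $m^{-1}\tr Q$ by $\OO(m^{-1})$, and changes $Qa$ by $\OO(m^{-1/2})$. By the Efron--Stein inequality, the first two quantities are within $\oo(1)$ of their means given $\cG$. Put $\tilde Q=E(Q\mid\cG)$ and $\tilde g=(1+m^{-1}\tr\tilde Q)^{-1}$. Lemma~\ref{lem:white} shows that $\tilde g$ is bounded away from zero and that $g_l=\tilde g+\oo(1)$.

Take conditional means in $Q(m^{-1}\sum_ly_ly_l^T+D)=I$. By \eqref{SM},
\[
I-\tilde QD=E(g_lQ_ly_ly_l^T\mid\cG)=\tilde g\tilde Q+\oo(1).
\]
The last step holds in operator norm, by H\"older's inequality and Lemma~\ref{lem:white}(a) applied to each bilinear form. Hence $\tilde Q=(\tilde gI+D)^{-1}+\oo(1)$. Taking traces shows that $\tilde g$ solves \eqref{fix} up to $\oo(1)$. The left side of \eqref{fix} has derivative at least one, so $\tilde g=g+\oo(1)$. This proves the claims for $g_l$ and $Q$.

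Now replace $D$ by $D+tI$, for fixed $t\in(0,1)$. The preceding argument applies to the resulting $Q(t)$, $g(t)$ and $\bar Q(t)$. Differentiating \eqref{fix} gives $g'(t)+1=1/\chi(t)$. Thus $\bar Q(t)=\bar Q-t\chi^{-1}\bar Q^2+O(t^2)$, while $Q(t)=Q-tQ^2+\OO(t^2)$. Compare the difference quotients, letting first $N\to\infty$ and then $t\to0$.
\end{proof}

The next lemma verifies the normal characterization of Stein (1972) for a leave-one-out sum. It applies even when the estimated weights are inconsistent.

\begin{thmlemma}\label{lem:stein}
For bounded nonrandom vectors $a,a'$, put $\xi_i=(Q_ia+a')^Tx_i$ and $T=m^{-1/2}\sum_i\xi_i$. Then $T=\OO(1)$. Uniformly over $a$, $a'$ and functions with $|\varphi'|,|\varphi''|\le1$,
\[
E\{T\varphi(T)\}=\sigma^2E\varphi'(T)+o(1),\qquad\sigma^2=\chi^{-1}a^T\bar Q^2a+2a^T\bar Qa'+\|a'\|^2.
\]
\end{thmlemma}

\begin{proof}
Put $\xi_{i|l}=(Q_{il}a+a')^Tx_i$, $\alpha_{l|i}=a^TQ_{il}y_l$ and $T_{-l}=m^{-1/2}\sum_{i\ne l}\xi_{i|l}$. By \eqref{SM},
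\[
T-T_{-l}=m^{-1/2}(\xi_l-r_l),\qquad r_l=m^{-1}\sum_{i\ne l}g_{l|i}\alpha_{l|i}\,y_l^TQ_{il}x_i .
\]
Since $y_l^TQ_{il}y_i=\OO(m^{1/2})$, \eqref{SM} also gives $g_{l|i}=g_l+\OO(m^{-1})$ and $\alpha_{l|i}=a^TQ_ly_l+\OO(m^{-1/2})$. Hence $r_l=g_l(a^TQ_ly_l)\,y_l^Tv_l+\OO(1)$, where
\[
v_l=m^{-1}\sum_{i\ne l}Q_{il}x_i=Q_l\,m^{-1}\sum_{i\ne l}y_i/g_{i|l}-m^{-1}\sum_{i\ne l}Q_{il}e.
\]
This vector does not depend on subject $l$, and it is $\OO(1)$ by \eqref{contr}. Therefore $r_l=\OO(1)$ and $T-T_{-l}=\OO(m^{-1/2})$. As $E(T\mid\cG)=0$, Burkholder's inequality gives $T=\OO(1)$. It also follows that $T$ is within $\OO(m^{-1/2})$ of its conditional mean given all the data except any one or two subjects of the main fold.

We have $E\{\xi_l\varphi(T_{-l})\}=0$, so Taylor's formula gives
\[
E\{T\varphi(T)\}=m^{-1}\sum_lE\{\varphi'(T)(\xi_l^2-\xi_lr_l)\}+O(m^{-1/2}).
\]
In the term with $\xi_l^2$, replace $T$ by $T_{-l}$ and integrate over subject $l$. Lemmas~\ref{lem:white}(a) and \ref{lem:det} give $\sigma^2E\varphi'(T)+o(1)$.

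It remains to show that the term with $\xi_lr_l$ vanishes. Substituting $\xi_l=\xi_{l|i}-m^{-1}g_{i|l}\alpha_{i|l}\,y_i^TQ_{il}x_l$ yields
\begin{gather*}
m^{-1}\sum_l\xi_lr_l=m^{-1}\sum_ix_i^Tv_i'-m^{-2}\sum_{i\ne l}\Theta_{il},\\
v_i'=Q_i\,m^{-1}\sum_{l\ne i}\xi_{l|i}\alpha_{l|i}y_l,\qquad
\Theta_{il}=m^{-1}g_{i|l}g_{l|i}\alpha_{i|l}\alpha_{l|i}(y_i^TQ_{il}x_l)(y_l^TQ_{il}x_i).
\end{gather*}
The vector $v_i'$ does not depend on subject $i$, and is $\OO(1)$ by \eqref{contr}. Replacing $T$ by $T_{-i}$ shows that $E\{\varphi'(T)x_i^Tv_i'\}=O(m^{-1/2})$.

For the last sum, put $\tilde a=Q_{il}a$. Since $e=\oo(1)$ and $g_{l|i}=g+\oo(1)$,
\[
\Theta_{il}=g^2m^{-1}(\tilde a^Tx_i)(\tilde a^Tx_l)(x_i^TQ_{il}x_l)^2+\oo(1),
\]
and the main term is $\OO(1)$. Let $E_*$ integrate over subjects $i$ and $l$ only. We may replace $\varphi'(T)$ by $\varphi'(E_*T)$ at a cost of $O(m^{-1/2})$. The matrix $G=Q_{il}E_*\{(\tilde a^Tx_l)x_lx_l^T\}Q_{il}$ is $\OO(1)$ by Lemma~\ref{lem:white}(a). Because $x_i$ is centred, Lemma~\ref{lem:white}(b) gives
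\[
E_*\{(\tilde a^Tx_i)(\tilde a^Tx_l)(x_i^TQ_{il}x_l)^2\}=E_*\{(\tilde a^Tx_i)(x_i^TGx_i-\tr G)\}=\oo(m).
\]
Hence $E\{\varphi'(T)\Theta_{il}\}=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:group}(i)--(iii)]
The matrices $u=\Sigma^{-1/2}U(\bj^P)^{-1/2}$ and $w=\Sigma^{1/2}WA^{-1/2}$ have orthonormal columns, and $\Gamma=w^Tu=A^{-1/2}(\bj^P)^{-1/2}$. Substitution in the definition of $L_i$ gives
\[
\ell_i:=(\bj^P)^{-1/2}L_i\Sigma^{1/2}=\Lambda_{1i}w^T+\Lambda_{2i}u^TQ_i,
\]
where
\begin{gather*}
V_i=(u^TQ_iu)^{-1},\qquad G_i=(1+\lambda)w^TQ_i^{-1}w-\Gamma V_i\Gamma^T,\\
\Lambda_{1i}=\gamma\Gamma^TG_i^{-1},\qquad\Lambda_{2i}=\beta^2I-\beta\Lambda_{1i}\Gamma V_i.
\end{gather*}
The Gauss--Markov inequality gives $V_i\preceq u^TQ_i^{-1}u$ and $G_i\succeq\lambda w^TQ_i^{-1}w$. Hence $V_i$, $G_i^{-1}$ and $\ell_i$ are $\OO(1)$. Define the nonrandom counterparts
\begin{gather*}
V=(u^T\bar Qu)^{-1},\qquad G=(1+\lambda)(I+w^TDw)-\Gamma V\Gamma^T,\\
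\Lambda_1=\gamma\Gamma^TG^{-1},\qquad\Lambda_2=\beta^2I-\beta\Lambda_1\Gamma V.
\end{gather*}
Since $\Gamma V\Gamma^T\preceq w^T\bar Q^{-1}w=gI+w^TDw$, we have
\begin{equation}\label{G}
G\succeq(1-g+\lambda)I.
\end{equation}

For $a=1,2$, let $\wh\Lambda_a$ be $\Lambda_{ai}$ computed with $Q$ in place of $Q_i$. Deleting a subject changes $u^TQu$ and $w^TQ^{-1}w$ by $\OO(m^{-1})$, so $\Lambda_{ai}=\wh\Lambda_a+\OO(m^{-1})$. Lemma~\ref{lem:det} and the law of large numbers give $\wh\Lambda_a=\Lambda_a+\oo(1)$. The random matrix in (i) is $m^{-1}\sum_i\ell_iu$, so (i) holds with
\[
\sS=\Lambda_1\Gamma+\Lambda_2V^{-1}=\beta^2V^{-1}+\gamma\Lambda_1\Gamma.
\]
Put $T_k=m^{-1/2}\sum_i(\Lambda_1w^T+\Lambda_2u^TQ_i)x_i$. Lemma~\ref{lem:stein} gives (iii) with
\[
\sV=\Lambda_1\Lambda_1^T+\Lambda_1w^T\bar Qu\Lambda_2^T+\Lambda_2u^T\bar Qw\Lambda_1^T+\chi^{-1}\Lambda_2u^T\bar Q^2u\Lambda_2^T.
\]

With $\bar\ell=m^{-1}\sum_i\ell_i$, the decomposition in (ii) holds for
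\begin{align*}
R_k&=\Big(m^{-1/2}\sum_i\ell_ix_i-T_k\Big)+m^{1/2}\bar\ell\,\Sigma^{-1/2}\{\wh b-E(\wh b\mid\cF)\},\\
R_k'&=m^{1/2}\bar\ell\,\Sigma^{-1/2}\{E(X_i+\wh b\mid\cF)-U\theta_0\}.
\end{align*}
The first term of $R_k$ has mean exactly zero, because $\ell_i$ and $Q_i$ do not depend on subject $i$. It equals
\[
(\wh\Lambda_1-\Lambda_1)m^{-1/2}\sum_iw^Tx_i+(\wh\Lambda_2-\Lambda_2)m^{-1/2}\sum_iu^TQ_ix_i+\OO(m^{-1/2}),
\]
which is $\oo(1)$ by Lemma~\ref{lem:stein}. Given $\cF$, the variables $\bar\ell$ and $\wh b$ are independent. The second term of $R_k$ is therefore centred, and it tends to zero in $L^2$ by Lemma~\ref{lem:block}. That lemma also gives $R_k'=\OO\{(nJ)^{1/2}n^{-s/2}\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:group}(iv)]
This part is deterministic. It suffices to consider any sequence of $(\lambda,m,d,D,u,w)$ with $\lambda\to0$ along which $\gamma$ and $\Gamma$ converge. Then $\|D\|\le\lambda/c\to0$.

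From \eqref{fix}, $g-\beta=m^{-1}\tr(D\bar Q)\le\|D\|/g$. Using also $g\bar Q=I-D\bar Q$, we obtain
\[
0\le g-\beta\le\|D\|^{1/2},\qquad g\le\chi\le2g-\beta.
\]
Moreover $1-g\ge\gamma g/(g+\|D\|)$. Considering $g\le1/2$ and $g>1/2$ separately shows that $1-g\ge\gamma/2$ eventually. By \eqref{G}, $\|\Lambda_1\|\le2$.

Suppose first that $\gamma\to1$. Then $V\preceq(g+\|D\|)I\to0$, so $G\to I$ and $\Lambda_1-\Gamma^T\to0$. Also $\beta^2\|V^{-1}\|\le\beta^2/g\le\beta\to0$. The matrix $V^{1/2}u^T\bar Q^{1/2}$ has orthonormal rows, so $\|Vu^T\bar Q\|\le(\|V\|/g)^{1/2}$. Consequently
\[
\chi^{-1/2}\|\Lambda_2u^T\bar Q\|\le\beta^{1/2}+2\|V\|^{1/2}\to0.
\]
Thus $\sS$ and $\sV$ both equal $\Gamma^T\Gamma+o(1)=\Phi(\gamma,\Gamma)+o(1)$.

Suppose instead that $\lim\gamma<1$. Up to $o(1)$ terms,
\[
\bar Q=\beta^{-1}I,\quad\chi=\beta,\quad V=\beta I,\quad G=I-\beta\Gamma\Gamma^T,\quad\Lambda_2=\beta^2(I-\Lambda_1\Gamma).
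\]
Substitution gives $\sV=\beta I+\Lambda_1(I-\beta\Gamma\Gamma^T)\Lambda_1^T+o(1)$. Since $\Lambda_1$ is bounded and $\Lambda_1G\Lambda_1^T=\gamma\Lambda_1\Gamma$, both $\sV$ and $\sS$ equal $\beta I+\gamma^2\Gamma^TG^{-1}\Gamma+o(1)$. If $\lim\gamma>0$, this is $\Phi(\gamma,\Gamma)+o(1)$ by continuity of the inverse. If $\gamma\to0$, the middle term has norm at most $2\gamma$, and $\sS$, $\sV$ and $\Phi(\gamma,\Gamma)$ all tend to $I$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stat}}

\begin{thmlemma}\label{lem:toep}
Suppose (A.6) holds and $\Sigma_k\succeq cI$. For $r\ge16$ and every $J$, the matrix $P_k$ of Section~\ref{sec:stat} satisfies $\bj_k^P\succeq(1-C'/\log r)\bj_k$, where $C'$ depends only on $c$ and $C$.
\end{thmlemma}

\begin{proof}
Drop $k$. We may assume $J>r$, since otherwise $P=I$. For a unit vector $a\in\mathbb R^p$, put $u=J^{-1/2}Ua$ and $v=\Sigma^{-1}u$. Then $\|v\|\le1/c$, $a^T\bj a\ge J/C$, and
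\[
J^{-1}a^T(\bj-\bj^P)a=\min_{v'\in\operatorname{range}P}(v'-v)^T\Sigma(v'-v).
\]
It therefore suffices to show that $v$ is within $O\{(\log r)^{-1/2}\}$ of the range of $P$.

Regard $u$ and $v$ as elements of $\ell^2(\mathbb Z;\mathbb R^p)$, and let $\Pi$ be multiplication by the indicator of $\{1,\ldots,J\}$. By (A.6), $\Sigma=\Pi\mathcal T\Pi$ for a convolution operator $\mathcal T$ of norm at most $C$. Put
\[
h=\lceil J/r\rceil,\qquad h'=h\lfloor r^{1/2}\rfloor,\qquad\Lambda=\sum_{h<t\le h'}t^{-1}\ge c'\log r.
\]
Let $\mathcal K$ be convolution with the probability weights $(\Lambda t)^{-1}$, $h<t\le h'$. It has norm at most one and commutes with $\mathcal T$.

At most $2t$ pairs of integers at distance $t$ have exactly one member in $\{1,\ldots,J\}$. On scalar sequences, the commutator $\mathcal C=\Pi\mathcal K-\mathcal K\Pi$ therefore has squared Hilbert--Schmidt norm at most $\sum_t2t(\Lambda t)^{-2}=2/\Lambda$. Hence $\|\mathcal C\|^2\le2/\Lambda$. Also, $\Pi\mathcal Ku$ agrees with $u$ outside the first $h'$ blocks, so $\|\Pi\mathcal Ku-u\|^2\le h'/J\le2r^{-1/2}$. Using $\Pi v=v$ and $\Pi\mathcal Tv=u$, we obtain
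\[
\Sigma\,\Pi\mathcal Kv=\Pi\mathcal Ku+\Pi\mathcal C\mathcal Tv+\Pi\mathcal T\mathcal Cv=u+O\{(\log r)^{-1/2}\}.
\]
Since $\Sigma\succeq cI$, it follows that $\|\Pi\mathcal Kv-v\|=O\{(\log r)^{-1/2}\}$.

Finally, the weights defining $\mathcal K$ have total variation at most $2/(h\Lambda)$. The sequence of first differences of $\mathcal Kv$ thus has norm at most $2\|v\|/(h\Lambda)$. On a run of length at most $h$, the distance of a sequence from its mean is at most $h$ times the norm of its first differences. Hence $\Pi\mathcal Kv$ is within $2\|v\|/\Lambda$ of the range of $P$.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Altonji, J. G. and Segal, L. M. (1996). Small-sample bias in GMM estimation of covariance structures. \emph{J. Bus. Econom. Statist.}, 14:353--366.
\item Bai, Z. and Zhou, W. (2008). Large sample covariance matrices without independence structures in columns. \emph{Statist. Sinica}, 18:425--442.
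\item Bodnar, T., Parolya, N., and Schmid, W. (2018). Estimation of the global minimum variance portfolio in high dimensions. \emph{European J. Oper. Res.}, 266:371--390.
\item Bonhomme, S., Jochmans, K., Newey, W. K., and Weidner, M. (2026). Higher-order Neyman orthogonality in moment-condition models. arXiv:2605.10842.
\item Cheng, X., S\'anchez-Becerra, A., and Shephard, A. (2023). How to weight in moments matching: a new approach and applications to earnings dynamics. Working paper.
\item Chiang, H. D., Matsushita, Y., and Otsu, T. (2023). Regression adjustment in completely randomized experiments with many covariates. arXiv:2302.00469.
\item Dicker, L. H. (2013). Optimal equivariant prediction for high-dimensional linear models with arbitrary predictor covariance. \emph{Electron. J. Stat.}, 7:1806--1834.
\item Donald, S. G., Imbens, G. W., and Newey, W. K. (2003). Empirical likelihood estimation and consistent tests with conditional moment restrictions. \emph{J. Econometrics}, 117:55--93.
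\item Duan, R., Ning, Y., and Chen, Y. (2022). Heterogeneity-aware and communication-efficient distributed statistical inference. \emph{Biometrika}, 109:67--83.
\item Frahm, G. and Memmel, C. (2010). Dominating estimators for minimum-variance portfolios. \emph{J. Econometrics}, 159:289--302.
\item Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1:59--79.
\item Ginovyan, M. S. (2026). Asymptotic behavior of the variance of the BLUE for the mean of stationary processes. arXiv:2604.17705.
\item Grenander, U. and Rosenblatt, M. (1957). \emph{Statistical Analysis of Stationary Time Series}. Wiley.
\item Gu, J. and Chen, S. X. (2023). Distributed statistical inference under heterogeneity. \emph{J. Mach. Learn. Res.}, 24.
\item Hansen, L. P. (1982). Large sample properties of generalized method of moments estimators. \emph{Econometrica}, 50:1029--1054.
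\item Hector, E. C. and Song, P. X.-K. (2020). Doubly distributed supervised learning and inference with high-dimensional correlated outcomes. \emph{J. Mach. Learn. Res.}, 21. arXiv:2007.08588.
\item Hector, E. C. and Song, P. X.-K. (2021). A distributed and integrated method of moments for high-dimensional correlated data analysis. \emph{J. Amer. Statist. Assoc.}, 116:805--818. arXiv:1910.02986.
\item James, W. and Stein, C. (1961). Estimation with quadratic loss. \emph{Proc. Fourth Berkeley Symp.}, 1:361--379.
\item Kolmogorov, A. N. and Rozanov, Yu. A. (1960). On strong mixing conditions for stationary Gaussian processes. \emph{Theory Probab. Appl.}, 5:204--208.
\item Lepski, O., Nemirovski, A., and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields}, 113:221--253.
\item Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probab. Theory Related Fields}, 166:1175--1194.
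\item Reed, I. S., Mallett, J. D., and Brennan, L. E. (1974). Rapid convergence rate in adaptive arrays. \emph{IEEE Trans. Aerospace Electron. Systems}, 10:853--863.
\item Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. \emph{Proc. Sixth Berkeley Symp.}, 2:583--602.
\item Utev, S. and Peligrad, M. (2003). Maximal inequalities and an invariance principle for a class of weakly dependent random variables. \emph{J. Theoret. Probab.}, 16:101--115.
\end{list}

\end{document}
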